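\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\RE}{\mathop{\rm Re}}
\newcommand{\IM}{\mathop{\rm Im}}

\begin{document}

\title{Can a two dimensional random medium fail to localize any wave?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scalar waves are commonly expected to localize in every two
dimensional random medium. We prove that this fails, in every
frequency band, for sound among randomly placed parallel plates or
suitably coated cylinders, at any concentration. For every
arrangement of the scatterers, the conductance of an $L\times L$
sample is at least of order $\sqrt L$ at most frequencies, and the
energy of an embedded source spreads faster than by diffusion. After
one arbitrarily weak random patch is added, the medium almost surely
has no localized mode at any frequency.
\end{abstract}

\maketitle

Disorder can trap a wave by interference alone~\cite{Anderson}.
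The scaling theory~\cite{gang4} predicts that in two dimensions (2D)
any amount of disorder is enough. For the square lattice with
independent, uniformly distributed site energies, a recent preprint
reports a proof that the spectrum is indeed pure point~\cite{OpenAI}.

The prediction is usually extended to all classical waves in 2D
random media. Ye~\cite{Ye} called this extension the `2D Conjecture'
and argued that it need not hold. He also stressed that transmission
across a sample and radiation from a source inside it are different
tests. His evidence came from finite samples, which cannot exclude a
very large localization length. Later results, discussed near the end
of this Letter, concern lattice models or low frequencies, or are
again numerical.

In this Letter we prove that the conjecture fails for a class of
lossless, time-reversal invariant, scalar media. There are four steps.
(1) We define the media and reduce them to one equation. (2) We bound
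the conductance from below and show that it diverges with the sample
size. (3) We place the source inside and bound the escaping energy
from below. (4) We show that, with one small random patch added, no
localized mode exists at all. No step expands in the disorder or
averages over the positions of the scatterers.

{\bf The media} Sound in a fluid of density $\rho$ and
compressibility $\kappa$ obeys
\begin{equation}
\kappa u_{tt}-\nabla\cdot(\rho^{-1}\nabla u)=\kappa S .
\label{wave}
\end{equation}
Here $S$ is the source, $p=u_t$ is the pressure, and the energy
density is $\frac12(\kappa p^2+\rho^{-1}|\nabla u|^2)$. The host
fluid has $\rho=\kappa=1$. We use two kinds of scatterers.

The first is a thin rigid plate parallel to the $x$ axis, that is, a
closed segment with $u_y=0$ on both faces.

The second is a coated cylinder of unit radius, made of isotropic
fluid. Its core has radius $a<1$. Fix $|\gamma|<a^2$. Measuring
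$(x,y)$ from the center, we take in the coat
\[
\rho=\frac{1-\gamma}{1+\gamma},\qquad
\kappa=\frac{|1-\gamma(x+iy)^{-2}|^2}{1-\gamma^2},
\]
and in the core
\[
\rho=\frac{1-\gamma}{1+\gamma}\,\frac{a^2+\gamma}{a^2-\gamma},\qquad
\kappa=\frac{1-\gamma^2/a^4}{1-\gamma^2}.
\]
The core density takes every positive value as $\gamma$ varies. The
density profile is a neutral inclusion of the Hashin--Shtrikman
type~\cite{HS}. The compressibility is the Jacobian of the map below,
as in transformation acoustics~\cite{CS}.

An {\it aligned medium} is any arrangement of disjoint translates of
these scatterers, with finitely many in each bounded region. Examples
are plates centered at Poisson points of any intensity, and cylinders
that occupy the sites of a lattice independently.

Put $(X,Y)=(x,y)$ outside the cylinders. Inside a cylinder, again
measuring from its center, put
\[
X=x\,\frac{1+\gamma/\ell^2}{1+\gamma},\qquad
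Y=y\,\frac{1-\gamma/\ell^2}{1-\gamma},
\]
where $\ell^2=\max(x^2+y^2,a^2)$. Concentric circles go to ellipses
whose semi-axes increase strictly from $0$ to $1$. The map is
therefore one-to-one and moves no point by more than 2. In both core
and coat, differentiation gives $X_x=\rho Y_y$ and $X_y=-\rho Y_x$,
and the Jacobian is $\rho^{-1}|\nabla X|^2=\kappa$. Thus the map and
its inverse are Lipschitz, and
\[
\rho^{-1}|\nabla u|^2\,dx\,dy=(|u_X|^2+\rho^{-2}|u_Y|^2)\,dX\,dY .
\]
Equation (\ref{wave}) becomes $u_{tt}+Hu=S$, with
\begin{equation}
H=-\partial_X^2-\partial_Y\,\sigma\,\partial_Y,\qquad
\sigma=\rho^{-2}.
\label{H}
\end{equation}
Precisely, $H$ is the self-adjoint operator of the form
$\int(|u_X|^2+\sigma|u_Y|^2)$ on the plane cut along the plates.
From now on all spatial integrals are in $X,Y$, and
$\sigma_+\ge1$ is an upper bound for $\sigma$. For plates alone we
can take $\sigma_+=1$. Almost every horizontal line misses the plates,
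so they contribute no boundary terms when we integrate by parts in $X$.

The waves $e^{\pm i\omega X}$ solve $Hu=\omega^2u$ at every
frequency. Oblique waves are scattered. They violate the boundary
condition on a plate, and the Born amplitude of a cylinder is
proportional to $k_Yk_Y'$ times the Fourier transform of $\sigma-1$.

We shall also allow an ordinary defect, which scatters in all
directions. It raises the compressibility of the host to $1+w$, where
$w\ge0$ is bounded and has bounded support. Steady waves then obey
$Hu=\omega^2(1+w)u$.

{\bf On the scaling of the conductance} Consider a duct $0<Y<W$ with
rigid walls. Let all scatterers and defects lie inside the open
rectangle $0<X<L$, $0<Y<W$. The normalized transverse modes are
$\varphi_n\propto\cos q_nY$, with $q_n=\pi n/W$, $n\ge0$, and
$k_n=\sqrt{\omega^2-q_n^2}$. For incidence in mode $n$ the field is
\[
u=\begin{cases}
\varphi_ne^{ik_nX}+\sum_m r_{mn}\varphi_me^{-ik_mX},&X\le0,\\
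\sum_m t_{mn}\varphi_me^{ik_m(X-L)},&X\ge L.
\end{cases}
\]
It is built from the resolvent, so it is analytic for $\IM\omega>0$,
where $\IM k_m>0$. The amplitudes at real frequencies are the boundary
values. The dimensionless conductance is
$g=\sum(k_m/k_n)|t_{mn}|^2$, summed over propagating modes.

{\bf Theorem 1.} {\it If $w=0$, then $g\ge1$ at every frequency
$\omega>0$. Further, let $\Omega L\ge1$, $0<\delta\le\frac12$ and
$4\Omega\int w\le\delta^2W$. Then, for every arrangement of the
scatterers,
\begin{equation}
g(\omega)\ \ge\ \frac{\delta W}{2\pi}\sqrt{\frac{\Omega}{\sigma_+L}}
\label{g}
\end{equation}
for all $\omega\in(0,\Omega)$ outside a set of measure at most
$50\,\delta\,\Omega$.}

{\it Proof.} The solution $e^{i\omega X}$ gives $|t_{00}|=1$ when
$w=0$, which is the first claim. For the second, put
\[
Q=\delta\sqrt{\Omega/(\sigma_+L)}\le\delta\Omega,\qquad
\tau_n=t_{nn}e^{-i\omega L},
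\]
and consider the modes with $q_n\le Q$. We show that $\tau_n$ is
bounded and is close to 1 at $\omega=i\Omega$. It then cannot be small
at many real frequencies. This use of causality follows the idea of
the Bode--Fano bounds~\cite{Fano}.

(i) {\it Boundedness.} Let $\lambda=\IM\omega>0$,
$v=e^{-i\omega X}u$, and
$J(X)=\RE\int\bar u\,u_X/(i\omega)\,dY$. Multiply the wave equation
by $e^{2\lambda X}\bar u/(i\omega)$, integrate by parts over the
rectangle, and take the real part. Since
$\RE[1/(i\omega)]=-\lambda/|\omega|^2$ and $\RE(i\omega)=-\lambda$,
the terms in $u$ and $u_X$ complete a square:
\begin{align*}
J(0)-e^{2\lambda L}J(L)&=\lambda I/|\omega|^2,\\
I&=\int\big(|v_X|^2+\sigma|v_Y|^2+|\omega|^2w|v|^2\big).
\end{align*}
Each ratio $k_m/\omega=\sqrt{1-q_m^2/\omega^2}$ has positive real
part. So every mode $m\ne n$ contributes at most zero to $J(0)$ and
at least zero to $J(L)$. With $z=k_n/\omega$ and $r=r_{nn}$ we get
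\begin{equation}
|\tau_n|^2\RE z+\frac{\lambda I}{|\omega|^2}
\le\RE[z(1+\bar r)(1-r)] .
\label{flux}
\end{equation}
The right side equals $2\RE[z(1+\bar r)]-|1+r|^2\RE z$, which is at
most $|z|^2/\RE z$. Hence $|\tau_n|\le|z|/\RE z$. For $|\omega|>Q$ we
have $\RE z^2>0$, and so $|\tau_n|^2\le2$. On the real axis with
$|\omega|>Q$, $z$ is real and the boundary values obey
$|\tau_n|\le1$.

(ii) {\it The value at $\omega=i\Omega$.} Here $u$, $r$ and $\tau_n$
are real, and $1\le z\le1+\delta^2/2$. Equation (\ref{flux}) reads
$I\le\Omega z(1-\tau_n^2-r^2)$. Multiplying the wave equation by
$e^{\Omega X}\varphi_n$ and integrating over the rectangle gives
\begin{multline*}
(1+z)(1-\tau_n)=(z-1)r\\
+\Omega^{-1}\int(\sigma v_Y\varphi_n'+\Omega^2wv\varphi_n).
\end{multline*}
We have $\int\varphi_n'^2\,dY=q_n^2$ and $\varphi_n^2\le2/W$. By the
Schwarz inequality the last term is at most
$\sqrt{\Lambda I/\Omega}$, where
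\[
\Lambda=\frac{\sigma_+Lq_n^2}{\Omega}+\frac{2\Omega}{W}\int w
\le\frac32\delta^2 .
\]
Inserting the bound on $I$ and using the Schwarz inequality again,
\[
(1+z)^2(1-\tau_n)^2\le[(z-1)^2+z\Lambda](1-\tau_n^2).
\]
Since $(1+z)^2\ge4z\ge4$ and $|\tau_n|\le1$, it follows that
\begin{equation}
1-\tau_n(i\Omega)\le\tfrac12[(z-1)^2+\Lambda]\le\delta^2 .
\label{imag}
\end{equation}

(iii) {\it Real frequencies.} Let $T$ be the mean of $\tau_n$ over
the $M\ge QW/\pi$ modes with $q_n\le Q$. For real $\omega>Q$ they all
propagate, so $g\ge\sum|\tau_n|^2\ge M|T|^2$. Thus (\ref{g}) holds on
$(2Q,\Omega)$ outside the subset $B$ where $|T|^2\le\frac12$.

The map $\zeta=\omega+Q^2/\omega$ takes the region $\IM\omega>0$,
$|\omega|>Q$ onto the upper half plane. It takes the semicircle to
$[-2Q,2Q]$, and $i\Omega$ to $i\Omega'$ with
$\Omega'=\Omega-Q^2/\Omega\ge\frac34\Omega$. As $T$ is bounded and
analytic, Jensen's inequality gives
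\[
\log_2|T(i\Omega)|^2\le\int_{-\infty}^{\infty}
\frac{\Omega'\,\log_2|T|^2}{\pi(\zeta^2+\Omega'^2)}\,d\zeta .
\]
The logarithm on the right is at most $1$ on the semicircle, at most
$-1$ on $B$, and at most $0$ elsewhere. The semicircle has weight at
most $4Q/(\pi\Omega')\le2\delta$. On $B$ we have
$d\zeta/d\omega\ge\frac34$ and
$\zeta^2+\Omega'^2\le\frac{17}{8}\Omega^2$, so $B$ has weight at
least $|B|/(12\Omega)$. By (\ref{imag}), the left side is at least
$2\log_2(1-\delta^2)\ge-2\delta$. Hence $|B|\le48\delta\Omega$.
Adding the interval $(0,2Q)$ completes the proof. $\Box$

Now fix an infinite aligned medium, with or without a defect, and
keep the scatterers that lie inside a square of side $L=W=2^j$. Take
$\delta=j^{-3/2}$. The exceptional sets have summable measures, and
$\Omega$ is arbitrary. By the Borel--Cantelli lemma, at almost every
frequency
\begin{equation}
g\ge\sqrt L/(\ln L)^2\quad\mbox{for all large }j .
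\label{sqrtL}
\end{equation}
The scaling theory requires $\beta=d\ln(1/g)/d\ln L$ to be positive
in 2D. {\it In these media the mean of $\beta$ over $\ln L$ is
asymptotically at most $-\frac12$ along these sizes, and the
resistance tends to zero.}

{\bf On a source inside the medium} A conductance depends on walls
and leads, which was one objection raised in Ref.~\cite{Ye}. We now
remove both and let the medium fill the plane.

{\bf Theorem 2.} {\it Take any aligned medium with $w=0$. Let $f$ be
square integrable with bounded support.

(a) If $(H-\omega^2)u=f$ with $\omega$ real, then for all large $R$
\begin{equation}
\int_{A_R}\!\big(\omega^2|u|^2+|u_X|^2+\sigma|u_Y|^2\big)
\ge\frac{|\int fe^{-i\omega X}|^2}{6\pi\sigma_+},
\label{ring}
\end{equation}
where $A_R$ is the annulus with radii $R$ and $2R$.

(b) Let $S=f\,s(t)$, where $f\ge0$, $s$ is a real Schwartz function,
and neither vanishes identically. There is a constant $b$ such that,
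for every $\epsilon>0$ and all large $t$, the radiated pressure obeys
\begin{equation}
\int_{|X-t|\le b}p^2\ \ge\ t^{-1/2-\epsilon}.
\label{front}
\end{equation}
If $s$ vanishes before some time, the right side can be replaced by
$c\,t^{-1/2}$ with $c>0$.}

{\it Proof.} (a) Let $\theta$ equal 1 inside $A_R$, vanish outside
it, and be linear in the radius across it. Take $R$ so large that
$\theta=1$ on the support of $f$. Multiply the equation by
$\theta e^{-i\omega X}$ and integrate by parts. The terms without a
derivative of $\theta$ cancel, leaving
\[
\int fe^{-i\omega X}=\int e^{-i\omega X}
[(u_X+i\omega u)\theta_X+\sigma u_Y\theta_Y].
\]
Now use the Schwarz inequality and
$\int(2\theta_X^2+\sigma\theta_Y^2)\le6\pi\sigma_+$.

(b) The pressure is
\[
p(t)=\int_{-\infty}^{t}s(t')\,C(t-t')\,dt',\qquad
C(t)=\cos(t\sqrt H)f ,
\]
and $\|C(t)\|\le\|f\|$. Put $N=(X^2+Y^2/\sigma_+)^{1/2}$, and let
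the support of $f$ lie in $N<d$. Because $N_X^2+\sigma N_Y^2\le1$,
the energy of a free wave, weighted by any bounded smooth increasing
function of $N-t$, cannot grow. So $C(t)$ vanishes for $N>d+t$, first
for smooth data and then by approximation.

We may therefore integrate the wave equation over $Y$. This removes
the second term of (\ref{H}) and leaves the free one dimensional
equation. With $f_1=\int f\,dY$,
\[
\int C(t)\,dY=\tfrac12[f_1(X-t)+f_1(X+t)] .
\]
Define $F(\eta)=\frac12\int f_1(\eta+t')s(t')\,dt'$. Its Fourier
transform is the product of a nonzero entire function and a nonzero
continuous function. Hence we can choose $b$ with
$\int_{-b}^bF^2>0$.

Let $b+d<t_0\le t$, and let $p_1$ be the part of $p$ emitted after
the time $-t_0$. In the strip $|X-t|\le b$ we then have
$\int p_1\,dY=F(X-t)$. In the same strip $p_1$ vanishes unless
\[
Y^2\le\sigma_+[(t+t_0+d)^2-(t-b)^2]\le8\sigma_+t_0t .
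\]
The Schwarz inequality in $Y$ gives
\[
\int_{|X-t|\le b}p_1^2\ \ge\
\frac{1}{2\sqrt{8\sigma_+t_0t}}\int_{-b}^bF^2 .
\]
If $s$ vanishes before some time, then $p=p_1$ for a fixed $t_0$.
Otherwise take $t_0=t^\epsilon$, with $\epsilon<1$. Then
$\|p-p_1\|\le\|f\|\int_{-\infty}^{-t_0}|s|$ decays faster than any
power of $t$, and (\ref{front}) follows. $\Box$

For a positive source less than half a wavelength long in $X$, the
right side of (\ref{ring}) is positive. Its steady field thus has
infinite energy and cannot decay exponentially.

In (b) the total energy is bounded, and the spectrum of $s$ may be
confined to any band, however narrow. {\it In every frequency band
the second moment of the energy grows at least as
$t^{3/2-\epsilon}$.} This excludes both dynamical localization and
ordinary diffusion. The exponent $\frac12$ in (\ref{front}) cannot be
improved. With no scatterers, a radial pulse of finite duration meets
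the strip only within an angle of order $t^{-1/2}$.

{\bf On the existence of localized modes} The results so far allow
localized modes to coexist with the escaping waves. We now exclude
them, at the price of one random patch.

Let $D$ be any open disk whose closure lies in the host fluid. Let
$h_1,h_2,\dots$ list the monomials $X^mY^n$, $m,n\ge0$, scaled to
have supremum norm 1 on $D$. Put $w=\xi h$, where $h=0$ outside $D$
and
\[
h=1+\sum_{j\ge1}\xi_jh_j\quad\mbox{in }D .
\]
The variables are independent. Each $\xi_j$ is uniform on
$(-3^{-j},3^{-j})$, and $\xi$ is uniform on $(0,\varepsilon)$. Both
$D$ and $\varepsilon$ may be arbitrarily small.

{\bf Theorem 3.} {\it For every aligned medium, with probability one
there is no frequency at which $Hu=\omega^2(1+w)u$ has a nonzero
square integrable solution. The spectrum is purely continuous.}

{\it Proof.} Write $E=\omega^2$. A mode with $E=0$ would be constant,
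so let $E>0$. We shall confine all eigenvalues to a null set that does
not depend on $\xi$, and then average over $\xi$. Two known facts are
used.

First, if $G$ is a Hilbert--Schmidt operator, then
$G(H-E\mp i\eta)^{-1}G^*$ converges in Hilbert--Schmidt norm as
$\eta\downarrow0$, for almost every $E$~\cite{Yafaev}.

Second, a solution of $\nabla^2u=Vu$ with bounded $V$ on a connected
open set vanishes identically if it vanishes on an open subset
(unique continuation~\cite{RS}).

(i) {\it Reduction to the patch.} The operator $G=1_D(H+1)^{-1}$
gains two derivatives on $D$, so in 2D it is Hilbert--Schmidt. Apply
the resolvent identity twice, to write $1_D(H-\zeta)^{-1}1_D$ as
\[
G1_D+(\zeta+1)GG^*+(\zeta+1)^2G(H-\zeta)^{-1}G^* .
\]
It follows that, for almost every $E$, the norm limit
\[
K=\lim_{\eta\downarrow0}1_D\frac{H-E}{(H-E)^2+\eta^2}1_D
\]
exists and $E$ is not an eigenvalue of $H$. Call such $E$
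{\it regular}. The operator $K$ is real, symmetric and compact.
Also $(-\nabla^2-E)K\phi=\phi$ in $D$, so $K\phi$ is continuous there
for every square integrable $\phi$. The product $Kh$ is self-adjoint
for $(u,u')_h=\int_Dhuu'$.

Suppose that $u$ is a real localized mode at a regular $E$. Then
$(H-E)u=Ewu$, and $u$ does not vanish identically on $D$. Since $E$
is not an eigenvalue of $H$, the operator
$(H-E)^2/[(H-E)^2+\eta^2]$ tends strongly to 1. Thus $u=EKwu$ on $D$.
Moreover $u$ has finite energy, so the left side of (\ref{ring})
tends to zero as $R\to\infty$. Applying (\ref{ring}) with $f=Ewu$,
and writing $\chi=\cos\omega X$, we obtain
\begin{equation}
Khu=\mu u,\quad\mu\ne0,\quad(\chi,u)_h=0 ,
\label{bad}
\end{equation}
with $\mu=1/(\xi E)$. Call the pair $(E,h)$ {\it bad} if $E$ is
regular and (\ref{bad}) has a nonzero solution for some $\mu$.

(ii) {\it For fixed regular $E$, bad $h$ have probability zero.}
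The argument is modeled on proofs of generic simplicity of
eigenvalues~\cite{Uhlenbeck}. Take a positive continuous function
$h_*$ on $\bar D$, and $\alpha>0$ such that $\pm\alpha$ are not
eigenvalues of $Kh_*$. On a small ball $U$ around $h_*$ in the
supremum norm, the spectral projection $P$ of $Kh$ for $|\mu|>\alpha$
is analytic in $h$ and has constant finite rank $m$. If $m=0$ there is
nothing to exclude on $U$. Otherwise let $\mu_i$ and $u_i$ be these
eigenvalues and orthonormal eigenvectors. The analytic function
\begin{align*}
\Gamma(h)&=\det\big[(\chi,(Kh)^{i+j}P\chi)_h\big]_{i,j=0}^{m-1}\\
&=\prod_i(\chi,u_i)_h^2\prod_{i<j}(\mu_i-\mu_j)^2
\end{align*}
vanishes exactly when (\ref{bad}) is solvable with $|\mu|>\alpha$.
We claim that $\Gamma$ is not identically zero.

Pass to a smaller ball on which the number of distinct $\mu_i$ is
maximal. There the multiplicities are constant, and the eigenvalues
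and eigenvectors can locally be chosen analytic. Varying $h$ in a
direction $\dot h$ gives
\begin{equation}
(\mu-Kh)\dot u=K\dot hu-\dot\mu u .
\label{vary}
\end{equation}
Pairing this with $u'$ in the same eigenspace yields
$\mu\int\dot h\,uu'=\dot\mu\,(u,u')_h$. For orthonormal $u,u'$ and
arbitrary $\dot h$, this forces $uu'=0$ and $u^2=u'^2$, which is
impossible. So the eigenvalues are simple on the smaller ball.

If $\Gamma$ vanished identically, one factor $(\chi,u)_h$ would then
vanish on a ball. At a point of that ball, the Fredholm alternative
gives $\tilde\chi$ with $(\mu-Kh)\tilde\chi=\chi$ and
$(\tilde\chi,u)_h=0$. Differentiating $(\chi,u)_h=0$ and using
(\ref{vary}),
\[
0=\int\dot h\,u\chi+(\tilde\chi,K\dot hu)_h
=\mu\int\dot h\,u\tilde\chi .
\]
Hence $u\tilde\chi=0$ in $D$. Now $u$ solves
$-\nabla^2u=(E+h/\mu)u$, so it is nonzero on a dense subset of $D$.
The function $\tilde\chi=(\chi+Kh\tilde\chi)/\mu$ is continuous.
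Therefore $\tilde\chi=0$ and $\chi=0$, a contradiction. This proves
the claim.

Polynomials are dense among continuous functions on $\bar D$. So at
each zero of $\Gamma$, some derivative of finite order along the
directions $h_j$ is nonzero. The zeros thus lie in countably many sets
$\{\Gamma'=0,\ \partial_j\Gamma'\ne0\}$, where $\Gamma'$ is $\Gamma$
or one of its derivatives. Such a set meets each line parallel to
$h_j$ in countably many points, so it has probability zero. For each
$n$, countably many balls $U$ with $\alpha<1/n$ cover all positive
$h$. Taking the union over $n$ proves (ii).

For $|\mu|\ge1/n$, solvability of (\ref{bad}) is a closed condition
on $(K,h,\chi)$, by compactness. The bad pairs are therefore
measurable, and Fubini's theorem applies. For almost every $h$, the
set $Z$ of energies $E>0$ that are bad or not regular has Lebesgue
measure zero. Fix such an $h$. By (i), all eigenvalues lie in $Z$, for
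every $\xi>0$.

(iii) {\it Averaging over $\xi$.} We adapt spectral
averaging~\cite{SW,CH}. Let $\phi$ be a unit vector supported in $D$.
For $\IM\zeta>0$ the operator
$A=\zeta h^{1/2}(H-\zeta)^{-1}h^{1/2}$ has $\IM A\ge0$, because
$H\ge0$. For $\xi\ge0$ the resolvent identity gives
\[
\Phi(\xi)\equiv\langle\phi,A(1-\xi A)^{-1}\phi\rangle
=\int\frac{\zeta\,d\nu_\xi(E)}{E-\zeta}.
\]
Here $\nu_\xi$ is the spectral measure of $(1+w)^{-1}H$ for the
vector $h^{1/2}\phi/(1+w)$, in the scalar product with weight $1+w$.

For $\IM\xi>0$ put $\psi=(1-\xi A)^{-1}\phi$. Then
$\Phi=\langle\psi,A\psi\rangle-\bar\xi\|A\psi\|^2$, so
$\IM\Phi\ge|\Phi|^2\IM\xi$. Thus $\Phi$ has nonnegative imaginary
part and $|\Phi|\le1/\IM\xi$. It is therefore the Cauchy transform of
a positive measure of mass at most 1, and
$\int_0^\varepsilon\IM\Phi\,d\xi\le\pi$. Integrate this over
$E_1<\RE\zeta<E_2$ and let $\IM\zeta\downarrow0$. Fatou's lemma gives
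\[
\int_0^\varepsilon d\xi\int_{(E_1,E_2)}E\,d\nu_\xi(E)\le E_2-E_1 .
\]
Hence $\nu_\xi(Z)=0$ for almost every $\xi$.

Let $\phi$ run through an orthonormal basis. Then, for almost every
$\xi$, each localized mode vanishes on $D$. By unique continuation it
vanishes in the host fluid, which is connected. Its value and normal
flux then vanish on the surface of each cylinder. The field in the
coat, continued outward by zero, solves $\nabla^2u=Vu$ in $x,y$ with
bounded $V$, so it vanishes too. The same argument applies to the
core. Hence $u=0$. $\Box$

By the RAGE theorem~\cite{RS}, the time average of $\int p^2$ over any
bounded region tends to zero for every free wave of finite energy.
{\it In such a medium no wave stays trapped.} The patch alone would
not have this effect. Where the Green function is square summable at
almost every energy, a random local coupling leads to point spectrum
instead~\cite{SW}.

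{\bf On the earlier evidence} The idea of a wave that does not feel
the disorder is old. It underlies the Brewster anomaly of random
layers~\cite{Sipe}. Hilke~\cite{Hilke} found one such state at each
energy of a band, for a square lattice with disorder on alternate rows,
and obtained one quantum of conductance. For related lattices, Elgart
and Sodin~\cite{ES} proved that high moments diverge because of
isolated special energies. Kirsch and Krishna~\cite{KK} proved that
there is absolutely continuous spectrum in waveguides, and that the
Green function of the full lattice is not uniformly summable.

The square root law also has precedents. It was found for graphene
with adatoms placed on stripes~\cite{Levy}, and superdiffusion has
been derived for impurities whose coupling has nodes~\cite{nodal}.
For classical waves, Duerinckx and Gloria~\cite{DG} bounded from below
the localization length of possible low frequency modes. Lucas,
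Miniatura and Skipetrov~\cite{LMS} gave numerical evidence that light
can delocalize in 2D.

The present results add three things. Equation (\ref{g}) is a proved
bound for each sample, with constants that do not depend on the number
or positions of the scatterers. Equation (\ref{front}) holds in every
band, with no average over time or disorder. Theorem 3 excludes all
square integrable modes, however slowly they decay. We know of no
earlier proof of these properties for scalar waves among independently
placed scatterers in the plane.

The results also have limits. The media have a preferred axis, and we
claim nothing about the ordinary cylinders of Ref.~\cite{Ye}. We have
no upper bound to match (\ref{sqrtL}). We do not know whether the
patch can be omitted in Theorem 3, or whether the continuous spectrum
is absolutely continuous.

{\bf The physical picture} The proofs suggest the following
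interpretation. The wave along the axis is not scattered, and no signal
advances faster along the axis. Scattered waves therefore cannot
overtake it. A beam as wide as a Fresnel zone, of order
$\sqrt{L/\omega}$, keeps a finite part of its energy over a distance
$L$. A sample of width $W$ holds about $W\sqrt{\omega/L}$ such beams,
in agreement with (\ref{g}). The usual theory of 2D localization
starts from a finite diffusion constant, and Theorem 2 shows that
these media have none.

In summary, parallel plates or aligned coated cylinders, placed at
random, give a conductance that diverges with the sample size and
superdiffusion in every frequency band. With one weak random patch
added, they support no localized mode. The same equations describe
electromagnetic waves among parallel perfectly conducting strips, with
the magnetic field normal to the plane, and antiplane shear waves
among aligned cracks. As a statement about all 2D random media, the
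`2D Conjecture' is false.

\end{document}
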